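\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cZ{\mathcal{Z}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\AH}{AH}

\title{The Conductor Threshold for Lifting Elementary Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang's criterion says that a local $(\Z/p)^n$-cover lifts to characteristic $0$ exactly when its conductors satisfy certain congruences and its cyclic subcovers have lifts whose branch loci overlap in a prescribed way. We ask for which conductors the congruences alone suffice. For $p\ge5$ we prove that every $(\Z/p)^2$-cover with conductors $m_1+1\equiv0\bmod p$ and $m_2+1$ lifts if $m_2>(p-2)(m_1+1)+p$, and also if $m_2=(p-2)(m_1+1)+(p-3)/2$. The general such cover does not lift if $m_2<(p-2)(m_1+1)$. For $n\ge3$ the congruences never suffice, unless the group is $(\Z/2)^3$.
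\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$. The lifting problem asks whether a Galois cover of smooth curves over $k$ is the reduction of a Galois cover in characteristic $0$. The answer depends only on the extensions $k[[z]]/k[[t]]$ at the ramified points. Cyclic extensions always lift, by Obus--Wewers \cite{OW} and Pop \cite{Pop}. A recent preprint of Hayashi \cite{Hay} treats the dihedral groups of order $2p^n$ for odd $p$.

This paper concerns the groups $G=(\Z/p)^n$, for which some extensions lift and others do not. A $G$-extension has a conductor type $(m_1+1,\dots,m_n+1)$ with $m_1\le\dots\le m_n$, recalled in Section \ref{types}. The following criterion is due to Green and Matignon \cite[Theorem 5.1]{GM} for $n=2$ and to Yang \cite{Yang} in general. The necessity of (1) goes back to Bertin \cite{Ber}.

\begin{theorem}[Yang]\label{yang}
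A $(\Z/p)^n$-extension of type $(m_1+1,\dots,m_n+1)$ lifts if and only if
\begin{enumerate}
\item $p^{n-i}$ divides $m_i+1$ for all $i<n$, and
\item its $n$ generating $\Z/p$-subextensions have lifts whose branch loci $B_i$ satisfy $|\bigcap_{i\in I}B_i|=(1-1/p)^{|I|-1}\min_{i\in I}(m_i+1)$ for all nonempty $I\subseteq\{1,\dots,n\}$.
\end{enumerate}
\end{theorem}

Condition (1) can be read off from the extension, whereas checking (2) amounts to constructing the lift. So one would like to know when (2) can be deleted. Pagot \cite{Pag25} showed that it always can for $(\Z/2)^2$ and $(\Z/2)^3$. For odd $p$ he showed that no extension of type $(p,p)$ lifts \cite{Pag02}, and the known lifts, such as those of \cite{Mat,Pag02,MPT}, are lifts of special extensions. Our main result locates the point at which (2) becomes redundant for $(\Z/p)^2$.

\begin{theorem}\label{main}
Let $p\ge5$, let $m_1\le m_2$ be positive integers with $p\mid m_1+1$ and $p\nmid m_2$, and put $M=(p-2)(m_1+1)$.
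\begin{enumerate}
\item[(a)] If $m_2>M+p$, or if $m_2=M+(p-3)/2$, then every $(\Z/p)^2$-extension of type $(m_1+1,m_2+1)$ lifts to characteristic $0$.
\item[(b)] If $m_2<M$, then the general $(\Z/p)^2$-extension of that type does not lift.
\end{enumerate}
\end{theorem}

Thus, for every $m_1$, the least value of $\lfloor m_2/p\rfloor$ among the types all of whose extensions lift is exactly $M/p$. In higher rank there is no threshold.

\begin{theorem}\label{higher}
If $n\ge3$ and $p^n\ne8$, then for every conductor type the general $(\Z/p)^n$-extension of that type does not lift.
\end{theorem}

Together with the cyclic case and Pagot's theorem, this decides whether (2) is redundant for all $p$, $n$ and all types, with two exceptions for $n=2$. For $p\ge5$ we do not settle the other $p-2$ values of $m_2$ between $M$ and $M+p$. For $p=3$, part (b) still holds, but we prove that all extensions lift only for $m_2\ge\frac53(m_1+1)+3$ (Proposition \ref{three}).

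Section \ref{limits} sets up our tool, which turns lifting into the approximation of exact differential forms by logarithmic ones in characteristic $p$. The negative statements follow quickly in Section \ref{negative}. The substance of the paper is the proof of Theorem \ref{main}(a) in Section \ref{lifts}.

\section{The Lifting Problem and Conductor Types}\label{types}

Throughout, $R$ denotes a finite extension of $W(k)$, which we enlarge when needed. A $G$-extension $k[[z]]/k[[t]]$ \emph{lifts} if it is the reduction of a $G$-extension $R[[Z]]/R[[T]]$. We use two standard results.

\emph{The local-global principle} (\cite{Gar}, \cite[Theorem 2.2]{CGH}). A Galois cover of smooth projective curves over $k$ lifts if and only if its local extensions at all ramified points lift.

\emph{The different criterion} (\cite[I.3.4]{GM}, \cite[Proposition 6.2]{Obus}). Let $\mathcal A$ be the normalization of $R[[T]]$ in a $G$-extension of its fraction field. Suppose that $\mathcal A\otimes_Rk$ is a domain whose normalization is the $G$-extension $k[[z]]/k[[t]]$. Then the degree $d_\eta$ of the different on the generic fiber is at least the degree $d_s$ of the different of $k[[z]]/k[[t]]$, with equality if and only if $\mathcal A$ is a lift.

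A $(\Z/p)^n$-extension of $k((t))$ can be given by equations
\begin{equation}\label{AS}
w_l^p-w_l=f_l\qquad(1\le l\le n),
\end{equation}
where $f_l\in t^{-1}k[t^{-1}]$ involves only exponents prime to $p$, the degrees $m_l$ of the $f_l$ are nondecreasing, and the leading coefficients of those $f_l$ having any given degree are $\F_p$-linearly independent. Its \emph{type} is $(e_1,\dots,e_n)$, where $e_l=m_l+1$. The tuples $(f_l)$ of a given type form a dense open subset of an affine space of dimension $\sum_l(m_l-\lfloor m_l/p\rfloor)$. The word \emph{general} refers to a dense open subset of this space.

By the conductor-discriminant formula,
\begin{equation}\label{N}
d_s=\sum_l(p^l-p^{l-1})e_l=(p-1)p^{n-1}N,\qquad\text{where } N=\sum_lp^{l-n}e_l .
\end{equation}
Each branch point in characteristic $0$ contributes $(p-1)p^{n-1}$ to $d_\eta$, so a lift has exactly $N$ branch points. We call a type \emph{admissible} if it satisfies condition (1) of Theorem \ref{yang}; then $N$ is an integer.

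\section{Limits of Logarithmic Forms}\label{limits}

Logarithmic forms and weighted power sums of branch points have been used to study lifts since \cite{GM99,Mat}. The Artin--Hasse exponential is a familiar link between Kummer and Artin--Schreier theory; see for instance \cite{Pul}. We combine these with Fontaine's map $\theta$.

Let $\mathbf C$ be the completed algebraic closure of $\operatorname{Frac}W(k)$, and let $F$ be its tilt (see \cite{Fon} and \cite[\S3]{Sch}). This is a complete algebraically closed valued field of characteristic $p$, which contains $k$ and has residue field $k$. There is a multiplicative surjection $F\to\mathbf C$, $y\mapsto y^\sharp$, preserving absolute values and residue classes, such that $\theta(\sum p^\nu[y_\nu])=\sum p^\nu y_\nu^\sharp$ is a ring homomorphism $W(\cO_F)\to\cO_{\mathbf C}$. We regard $k((s))$ as a subfield of $F$, with $0<|s|<1$.

Write $|g|_{y,r}$ for the Gauss norm of $g\in F(t)$ with center $y$ and radius $r$. Put $\|g\,dt\|_{y,r}=r|g|_{y,r}$ and $\|\cdot\|=\|\cdot\|_{0,1}$; the norm of a tuple is the largest norm of an entry. The principal part at $y$ is denoted by $\pp_y$, and $\pp=\pp_0$. A \emph{logarithmic $n$-tuple with $N$ poles} is an expression
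\[
\omega=\sum_{i=1}^N\frac{a_i\,dt}{t-y_i},\qquad a_i\in\F_p^n,\quad y_i\in F,\quad |y_i|<1 .
\]
We allow the $y_i$ to coincide and the $a_i$ to vanish.

A form $\sum c_jt^jdt$ is exact when $c_j=0$ for all $j\equiv-1\bmod p$. Exactness is preserved under multiplication by $p$-th powers. An exact form over $k$ with a pole of order $e$ has $e\not\equiv1\bmod p$. It equals $dt/t^e$ for a suitable uniformizer $t$, obtained by taking a root of a primitive.

\subsection{Basic Properties}
Consider the affine space over $\F_p$ with coordinates $(y_1,\dots,y_N,\varpi,H)$, where $H$ is an $n$-tuple of polynomials in $t$ of degree less than $N$. Let $\cZ_N$ be the reduced closure of the union, over all $a_1,\dots,a_N\in\F_p^n$, of the loci
\[
\varpi\ne0,\qquad \frac{H}{\prod_i(t-y_i)}=\frac1\varpi\sum_i\frac{a_i}{t-y_i}.
\]
It has dimension $N+1$, is flat over the $\varpi$-line, and is stable under translations of $t$.

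\begin{definition}
A tuple $\eta\in(k((t))\,dt)^n$ is an \emph{$N$-limit} if $\pp\eta=H\,dt/t^N$ for a point $(0,0,H)\in\cZ_N(k)$.
\end{definition}

\begin{lemma}\label{analytic}
If $\|\omega/\varpi-\pp\eta\|<1$ for a logarithmic tuple $\omega$ with $N$ poles and some $\varpi\in F$ with $0<|\varpi|<1$, then $\eta$ is an $N$-limit. Conversely, if $\eta$ is an $N$-limit, then such an $\omega$ exists for every such $\varpi$.
\end{lemma}

\begin{proof}
In the first case, the point of $\cZ_N(F)$ given by $\omega$ and $\varpi$ is integral, and we reduce it. Conversely, choose a curve in $\cZ_N$ through $(0,0,H)$ on which $\varpi$ is not identically zero. This gives a $k[[u]]$-point $(y(u),\varpi(u),H(u))$ with $0\ne\varpi(u)\in uk[[u]]$. By Weierstrass preparation, $\varpi(u)$ takes the prescribed value at some $u\in F$ with $|u|<1$. Specialize to this $u$.
\end{proof}

Part (c) of the next lemma is the analogue of Pop's method of first deforming in characteristic $p$ \cite{Pop}.

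\begin{lemma}\label{properties}
\begin{enumerate}
\item[(a)] The principal parts that are $N$-limits form a closed subset of dimension at most $N-1$ in the affine space of all $H\,dt/t^N$.
\item[(b)] Being an $N$-limit is preserved by multiplication by $k^*$ and by change of uniformizer.
\item[(c)] Let $\tilde\eta=U\,dt/P$, where $U\in k[[s]][t]^n$ and $P\in k[[s]][t]$ is monic and congruent to a power of $t$ modulo $s$. Suppose that at each root $y$ of $P$, the expansion of $\tilde\eta$ in $t-y$ is an $N_y$-limit over $\overline{k((s))}$. Then $\tilde\eta\bmod s$ is a $(\sum N_y)$-limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set is closed by definition. By translation, its product with a line embeds in the fiber $\varpi=0$ of $\cZ_N$, which has dimension $N$.

(b) For scalars, use $(\varpi,H)\mapsto(c^{-1}\varpi,cH)$. Let $\sigma(t)$ be another uniformizer, and take $\omega,\varpi$ over $k[[u]]$ as in the last proof. Since $\sigma(t)-y_i$ is $t-\sigma^{-1}(y_i)$ times a unit of $k[[u,t]]$, the negative part of the Laurent expansion of $\sigma^*\omega$ is logarithmic with $N$ poles. Also $\sigma^*\omega/\varpi$ has entries in $k((t))[[u]]\,dt$ and reduces to $\sigma^*\pp\eta$. Now take negative parts.

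(c) The scheme $\cZ_N\times_{\mathbb A^1}\cZ_{N'}$ is flat over the $\varpi$-line, so the locus $\varpi\neq0$ is dense in it. Hence adding the fractions $H/\prod(t-y_i)$ maps it into $\cZ_{N+N'}$. Writing $\sum_y\pp_y\tilde\eta=H\,dt/\prod(t-y)^{N_y}$, we therefore get a point of $\cZ_{\sum N_y}$ with $\varpi=0$. This point is integral, because $\sum_y\pp_y\tilde\eta=(U\bmod P)\,dt/P$ has norm at most $1$. Its reduction is the required point.
\end{proof}

We also need to approximate a single exact form with a bound on the error.

\begin{lemma}\label{cyclic}
Let $r\in|F^*|$, and let $\eta$ be an exact rational form over $F$ whose only zero or pole in the disc $|t-y|<r$ is a pole of order $e$ at $y$. Put $E=\|\eta\|_{y,r}$ and let $0<|\varpi|E<1$. Then there is a form $\omega=\sum_{i=1}^ea_i\,dt/(t-y_i)$, with $a_i\in\F_p$ and all $y_i$ in that disc, such that
\[
\|\omega/\varpi-\pp_y\eta\|_{y,r}\le|\varpi|E^2 .
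\]
\end{lemma}

\begin{proof}
We may take $y=0$ and $r=1$. Then $\eta\in\gamma t^{-e}(1+t\cO_F[[t]])\,dt$ with $|\gamma|=E$. Integrate termwise, extract an $(e-1)$-th root, and truncate. This gives $z\in t+t^2\cO_F[t]$ with $\pp\eta=\pp(\gamma\,dz/z^e)$. The form $\varpi\gamma\,dz/(z^e-\varpi\gamma z)$ has $e$ simple poles in the open disc, with residues $-1$ and $1/(e-1)$. Let $\omega$ be the sum of their principal parts. On $|t|=\rho$, with $\rho<1$ close to $1$, the difference $\omega/\varpi-\pp\eta$ is the negative part of the Laurent expansion of
\[
\frac{\varpi\gamma^2\,dz}{z^e(z^{e-1}-\varpi\gamma)} .
\]
This form has norm $|\varpi|E^2\rho^{2-2e}$. Let $\rho$ tend to $1$.
\end{proof}

\subsection{Relation with Lifting}

\begin{proposition}\label{criterion}
An extension \eqref{AS} of admissible type lifts if and only if $(df_1,\dots,df_n)$ is an $N$-limit, with $N$ as in \eqref{N}.
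\end{proposition}

\begin{proof}
Let $\lambda=\zeta_p-1$ and choose $\varpi\in F$ with $\varpi^\sharp=\lambda^p$. We first compute the reduction of one Kummer cover
\begin{equation}\label{kummer}
Y^p=\prod_{i=1}^N(1-x_i/T)^{a_i},\qquad x_i=y_i^\sharp,\quad|y_i|<1,\quad a_i\in\Z,\quad\textstyle\sum a_i\equiv0\bmod p.
\end{equation}
Put $S_j=\sum_ia_iy_i^j$ and $\omega=\sum_ia_i\,dt/(t-y_i)=\sum_{j\ge1}S_jt^{-j-1}dt$. In $W(\cO_F)$ write $\sum_ia_i[y_i^j]=\sum_\nu p^\nu[S_{j,\nu}]$. Then $S_{j,0}=S_j$ and $|S_{j,\nu}|\le\max_i|y_i|^j$. Applying the $r$-th power of Frobenius and then $\theta$ gives
\[
\sum_ia_ix_i^{jp^r}=\sum_\nu p^\nu(S_{j,\nu}^\sharp)^{p^r}\qquad(r\ge0).
\]
Let $\AH(u)=\exp\sum_ru^{p^r}/p^r\in1+u+u^2\Z_p[[u]]$. Comparing logarithms, we find that the right side of \eqref{kummer} equals
\[
\prod_{p\nmid j}\ \prod_{\nu\ge0}\AH(S_{j,\nu}^\sharp T^{-j})^{-p^\nu/j}.
\]
This product converges for the Gauss norm, and the factors with $\nu\ge1$ form a $p$-th power. So over the completion of $\mathbf C(T)$ the cover is
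\[
Y^p=1-\sum_{p\nmid j}\frac{S_j^\sharp}{j}T^{-j}+(\text{terms of norm at most }\gamma^2),\qquad\gamma=\max_{p\nmid j}|S_j|<1 .
\]
If $\gamma>|\varpi|$, the substitution $Y=1+cW$ with $|c|^p=\gamma$ shows that the residue extension of $k(t)$ is inseparable of degree $p$. If $\gamma\le|\varpi|$, the substitution $Y=1+\lambda W$ gives the reduction
\[
w^p-w=f,\qquad f=-\sum_{p\nmid j}\overline{(S_j/\varpi)}\,t^{-j}/j .
\]
In the second case $\|\omega/\varpi-df\|<1$, because $S_{pj}=S_j^p$.

Suppose now that $(df_l)$ is an $N$-limit, and take $\omega$ from Lemma \ref{analytic} for our $\varpi$. Its residues sum to zero, since the $df_l$ have no residue. Its $n$ entries thus give $n$ covers \eqref{kummer}, branched within $\{x_1,\dots,x_N\}$, whose reductions are \eqref{AS}. Moving the $x_i$ by less than $|\lambda^p|$ does not change the reductions, so we may assume that everything is defined over some $R$. The normalization of $R[[T]]$ in the compositum has a residue extension of full degree $p^n$ at the generic point of the special fiber. So it satisfies the hypothesis of the different criterion. As $d_\eta\le(p-1)p^{n-1}N=d_s$, it is a lift.

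Conversely, suppose that the extension lifts. By the local-global principle, so does the cover of $\P^1_k$ defined by \eqref{AS}, which is branched only at $t=0$. Choose a coordinate $T$ on the lifted base that reduces to $t$. There are $N$ branch points, all with $|T|<1$, so over $\mathbf C$ the $n$ generating subcovers have the form \eqref{kummer}. Their residue extensions are separable, so the second case above occurs. For the $l$-th subcover, $f$ and $f_l$ define the same extension and have only exponents prime to $p$. Hence $f\in\F_p^*f_l$. Rescale the exponents $a_i$ so that $f=f_l$, and apply Lemma \ref{analytic}.
\end{proof}

In particular, the liftable tuples $(f_l)$ of a given type form a closed set.

\section{Types Whose General Cover Does Not Lift}\label{negative}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The argument works for every $p$. Write $e_1=pd$, so that $N=m_2+1+d$. The extensions of the given type depend on $(p-1)d+m_2-\lfloor m_2/p\rfloor$ parameters. By Proposition \ref{criterion} and Lemma \ref{properties}(a), the liftable ones form a closed set of dimension at most $m_2+d$. Its codimension is at least $(p-2)d-\lfloor m_2/p\rfloor$, which is positive when $m_2<M$.
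\end{proof}

The next proof uses a variant of the Moore determinant. Such determinants were applied to spaces of logarithmic forms in \cite{MPT}.

\begin{proof}[Proof of Theorem \ref{higher}]
We may assume that the type is admissible. Put $\nu=1$ if $p$ is odd and $\nu=2$ if $p=2$. Subextensions of a liftable extension lift, so we may assume that $n=\nu+2$. Then $p^\nu$ divides $e_1$ and $e_2$. Since liftability is a closed condition, one extension that does not lift will suffice.

Let $\partial$ be the Hasse derivative $t^j\mapsto\binom j\nu t^{j-\nu}$. For a column $g$ of $n$ rational functions put
\[
\mathcal D(g)=\det(g,\ \partial g,\ g^p,\dots,g^{p^\nu}).
\]
If $g=\varpi^{-1}\sum_{i=1}^Na_i/(t-y_i)$, then at each pole the principal parts of all columns are multiples of one constant vector. So $\mathcal D(g)$ has poles of order at most $\max(\nu+1,p^\nu)=p^\nu$. Reducing, we see that if $g\,dt$ is a principal part and an $N$-limit, then $\mathcal D(g)$ has a pole at $0$ of order at most
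\[
p^\nu N=e_1/p+e',\qquad\text{where }e'=e_2+pe_3+\dots+p^\nu e_n.
\]

Take $b_1,\dots,b_n\in k$ linearly independent over $\F_p$, and set $g_1=b_1t^{-e_1}+ct^{\nu-e_1}$ and $g_l=b_lt^{-e_l}$ for $l\ge2$. The forms $g_l\,dt$ are exact, and are the $df_l$ of an extension of the given type. Regard $\mathcal D(g)$ as a polynomial in $c$. The coefficient of $c$ is obtained by replacing the first row by $(t^{\nu-e_1},t^{-e_1},0,\dots,0)$. After subtracting $t^{-\nu}$ times the first column from the second, we find that it equals
\[
t^{-e_1}\det\big((\epsilon_l-1)g_l,\ g_l^p,\dots,g_l^{p^\nu}\big)_{2\le l\le n},\qquad\epsilon_l=\tbinom{-e_l}{\nu}.
\]
Here $\epsilon_l=0$ whenever $e_l=e_2$. By the rearrangement inequality, the coefficient of $t^{-e'}$ in the last determinant is, up to sign, a product of powers of Moore determinants of the $b_l$, one for each block of equal $e_l$. It is therefore nonzero. So for all but finitely many $c$, the pole of $\mathcal D(g)$ has order at least $e_1+e'>p^\nu N$, and the extension does not lift.
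\end{proof}

\section{Lifts of $(\Z/p)^2$-Covers}\label{lifts}

Call a pair of integers $(d,e)$ \emph{good} if, over every algebraically closed field of characteristic $p$, every pair of exact forms with poles of orders $pd$ and $e$ is a $(d+e)$-limit. For $d=0$ we mean that the first form is regular; the pairs $(0,e)$ are good by Lemmas \ref{cyclic} and \ref{analytic}. If $(d,e)$ is good and $e>pd>0$, then every extension of type $(pd,e)$ lifts, by Proposition \ref{criterion}.

Until Section \ref{mainthm} we assume $p\ge5$ and put $\mu=(p+1)/2$. Our aim is to show that $(d,p(p-2)d+\mu-1)$ is good. We first construct a rational function with $d$ poles of a special shape and only $(p-3)d+2$ distinct zeros in the open unit disc. The building block is a function with two poles which, thanks to a symmetry, has one more double zero than a parameter count predicts. The extra double zero survives a perturbation under one condition. We place copies of the block on nested circles, and choose the radii so that the contributions to this condition from inside and outside each circle cancel.

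\subsection{Key Lemmas}
For $x\neq0$ put
\[
\psi_x(w)=w^p(w-x)^{1-p}=\frac{w^p(w-x)}{w^p-x^p}.
\]
Then $\psi_x''=0$, the form $\psi_x\,dw$ is exact, and $\pp_x\psi_x=x^p(w-x)^{1-p}$. The function $\psi_x/w^\mu$ vanishes to order $\mu-1$ at both $0$ and $\infty$.

Let $q$ be the odd member and $h=2\ell$ the even member of $\{\mu-1,\mu\}$. Thus $q+h=p$, $q\ge3$ and $\mu-1\ge\ell+1$. Let $\zeta\in k$ be a primitive $4q$-th root of unity, and put
\[
\Sigma=\{\pm\zeta,\pm\zeta^{-1}\},\qquad b=-\frac{\zeta^p-\zeta^{-p}}{\zeta^q-\zeta^{-q}}\neq0 .
\]

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(a)] The function
\[
U=w^\mu\Big(1+b\,\frac{w^q-w^{-q}}{w^p-w^{-p}}\Big)
\]
equals $w^\mu+\sigma_+\psi_1+\sigma_-\psi_{-1}$ for some $\sigma_\pm\in k^*$. In $k^*$ it has double zeros at the four points of $\Sigma$, and $2p-10$ other zeros, all simple. We have $U/w^\mu=1+bw^h+\cdots$ at $0$, and $U/w^\mu=1+bw^{-h}+\cdots$ at $\infty$.
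\item[(b)] The function $V_0=(w-1)^{\mu-1}(w+\mu-1)$ has two distinct zeros. At $\infty$ we have $V_0/w^\mu=1-\binom\mu2w^{-2}+\cdots$.
\item[(c)] The function $V_1=w^\mu+(-1)^\mu\psi_1$ has a zero of order $\mu$ at $0$, a double zero at $-1$, and $p-3$ other zeros, all simple. At $\infty$ we have $V_1/w^\mu=1+(-1)^\mu(w^{1-\mu}-w^{-\mu})+\cdots$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $U-w^\mu=\frac b2(\psi_{-1}+\psi_1)$ if $q=\mu$, and $U-w^\mu=\frac b2(\psi_{-1}-\psi_1)$ if $q=\mu-1$. So $U/w^\mu$ has $2p-2$ poles, and as many zeros in $k^*$. Differentiating $w^p-w^{-p}+b(w^q-w^{-q})$ shows that a zero is multiple exactly when $w^{2q}=-1$. The points of $\Sigma$ are such zeros. Any such zero satisfies $w^q=\zeta^q$ after a change of sign. Then $(w-w^{-1})^p=(\zeta-\zeta^{-1})^p$, so $w\in\Sigma$. No zero in $k^*$ is triple, since $U''=\mu(\mu-1)w^{\mu-2}$.

For (c), the polynomial $(w^p-1)V_1/w^\mu=w^p-1+(-1)^\mu(w^\mu-w^{\mu-1})$ vanishes at $-1$, and its derivative is a nonzero multiple of $w^{\mu-2}(w+1)$. The remaining statements are direct expansions.
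\end{proof}

For a function $\Xi$ defined on $\Sigma$, put
\[
\Lambda(\Xi)=\sum_{\xi=\pm\zeta}\xi^{-\mu}\Xi(\xi)-\sum_{\xi=\pm\zeta^{-1}}\xi^{-\mu}\Xi(\xi),\qquad\Lambda_m=\Lambda(w^{\mu+m}).
\]
Then $\Lambda_m=0$ for odd $m$, and $\Lambda_m=2(\zeta^m-\zeta^{-m})=-\Lambda_{-m}$ for even $m$. As $q$ divides neither $2$ nor $h$, both $\Lambda_2$ and $\Lambda_h$ are nonzero.

Let $S$ be a $k$-algebra that is complete for an ideal $I$. Let $\Xi$ be given, near each $\xi\in\Sigma$, by a power series in $w-\xi$ with coefficients in $I$. Put $\Phi=w^\mu+\sigma\psi_1+\sigma'\psi_x+\Xi$, and consider the eight equations
\begin{equation}\label{system}
\Phi'(\tilde\xi)=0\quad(\xi\in\Sigma),\qquad\Phi(\tilde\xi)=0\quad(\xi\in\Sigma,\ \xi\neq\zeta),\qquad\Phi(\tilde\zeta)=\zeta^\mu o
\end{equation}
in the eight unknowns $\sigma,\sigma',x,(\tilde\xi)_{\xi\in\Sigma},o$. Modulo $I$ they have the solution $\sigma_+,\sigma_-,-1,(\xi),0$. When $o=0$, all four double zeros persist.

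\begin{lemma}\label{obstruction}
The Jacobian of \eqref{system} at this solution is invertible. The unique lifted solution satisfies
\[
o\equiv\Lambda(\Xi)+\mathcal Q(\Xi)\pmod{I^3},
\]
where $\mathcal Q$ is a fixed quadratic form over $k$ in the Taylor coefficients of $\Xi$, with $\mathcal Q(w^{\mu+1})=\Lambda_2/2$.
\end{lemma}

\begin{proof}
Let both poles of $U$ and both coefficients $\sigma_\pm$ vary. The four partial derivatives span the space with basis $w^\mu w^m/(w^p-w^{-p})$, $m\in\{\pm h,\pm q\}$. On $\Sigma$, the even functions $w^h,w^{-h}$ are independent, while the odd ones satisfy $w^{-q}=-w^q$. So the restrictions to $\Sigma$ span a space of dimension $3$. The functional $\Lambda$ kills the basis elements with $m=\pm h$ by parity, and those with $m=\pm q$ because $\zeta^{-q}=-\zeta^q$. Hence this space is $\ker\Lambda$.

The variation $c^{-\mu}U(cw)$ moves the pole $1$, and its derivative at $c=1$ vanishes on $\Sigma$. Therefore the derivatives in $\sigma,\sigma',x$ already span $\ker\Lambda$. Since $U'(\xi)=0\neq U''(\xi)$ on $\Sigma$, the Jacobian is invertible, and $o\equiv\Lambda(\Xi)\bmod I^2$. One more step of Hensel's lemma gives $\mathcal Q$.

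To evaluate $\mathcal Q$, work over $k[[\epsilon]]$ and consider
\[
(1+\epsilon)^{-\mu}(1+\epsilon w)\,U\Big(\frac{(1+\epsilon)w}{1+\epsilon w}\Big).
\]
This substitution turns each $\psi_x$ into a multiple of some $\psi_{x'}$, and it fixes the pole $1$. So the function has the shape of $\Phi$, with
\[
\Xi=w^\mu\big((1+\epsilon w)^{1-\mu}-1\big)\equiv\tfrac12\epsilon w^{\mu+1}-\tfrac18\epsilon^2w^{\mu+2}\pmod{\epsilon^3}.
\]
It has four double zeros, so $o=0$. Thus $\frac14\mathcal Q(w^{\mu+1})=\frac18\Lambda_2$.
\end{proof}

\subsection{A Function with Few Distinct Zeros}
Fix $d\ge1$ and put $J=\lfloor d/2\rfloor$. Let $V=V_0$ if $d$ is even, and $V=V_1$ if $d$ is odd.

\begin{proposition}\label{chain}
Let $C=t^\mu(1+c_1t+c_2t^2+\cdots)\in k[t]$ with $2c_2+c_1^2\neq0$. There are $\rho_1,\dots,\rho_{J+1}\in k[[s]]$ with $1>|\rho_1|>\dots>|\rho_{J+1}|>0$, and a function
\[
\Phi(t)=C(t)+\sum_{j=1}^{J+1}\rho_j^\mu\,\Psi_j(t/\rho_j),
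\]
with the following properties.
\begin{enumerate}
\item[(a)] For $j\le J$ we have $\Psi_j=\sigma_j\psi_1+\sigma_j'\psi_{x_j}$, with $(\sigma_j,\sigma_j',x_j)\equiv(\sigma_+,\sigma_-,-1)\bmod s$. The function $\Psi_{J+1}$ reduces to $V-w^\mu$. It is a polynomial of degree less than $\mu$ if $d$ is even, and a constant multiple of $\psi_1$ if $d$ is odd.
\item[(b)] The function $\Phi_j(w)=\rho_j^{-\mu}\Phi(\rho_jw)$ reduces to $U$ for $j\le J$, and to $V$ for $j=J+1$. Each zero of $U$ in $k^*$, respectively each zero of $V$, lifts to a zero of $\Phi_j$ of the same multiplicity.
\item[(c)] If $d$ is even, then $|\rho_{J+1}|=|\rho_1\rho_J|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_2,\dots,v_{J+1}$ be indeterminates and $S=k[v_2^{\pm1},\dots,v_{J+1}^{\pm1}][[s]]$. Put $\rho_1=s^\ell$ and $\rho_j=v_js\rho_{j-1}$, except that $\rho_{J+1}=v_{J+1}s^\ell\rho_J$ if $d$ is even. Take the $\Psi_j$ as in (a), with unknown coefficients. Then $\Phi_j=w^\mu+\Psi_j+\Xi_j$, where $\Xi_j$ is the sum of:
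\begin{itemize}
\item the terms $c_m\rho_j^mw^{\mu+m}$ with $m\ge1$;
\item for $i<j$, the terms in $w^{\mu+m}$ of the expansion of $\Psi_i$ at $0$, multiplied by $(\rho_j/\rho_i)^m$;
\item for $i>j$, the terms in $w^{\mu-m}$ of the expansion of $\Psi_i$ at $\infty$, multiplied by $(\rho_i/\rho_j)^m$.
\end{itemize}
In the last two lines $m\ge\mu-1$, except for the polynomial $\Psi_{J+1}$, where $m\ge1$. In particular $s$ divides $\Xi_j$.

For each $j\le J$, impose \eqref{system} on $\Phi_j$, with last unknown $o_j$. If $d$ is even, require $\Phi_{J+1}$ to vanish at $1-\mu$ and to order $\mu-1$ at $1$. If $d$ is odd, require $\Phi_{J+1}$ and its derivative to vanish at an unknown point congruent to $-1$; in this case the zero of order $\mu$ at $0$ is automatic. Modulo $s$, this square system splits into one block for each $j$. The blocks have invertible Jacobians: by Lemma \ref{obstruction} for $j\le J$, by Hermite interpolation for $V_0$, and because $\psi_1(-1)V_1''(-1)\ne0$ for $V_1$. So the system has a solution in $S$. It remains to choose the $v_j$ so that all $o_j$ vanish.

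Recall that $\mu-1\ge\ell+1$, and that for even $d$ the coefficient of $w^{\mu-1}$ in $\Psi_{J+1}$ is divisible by $s$. The list above therefore gives
\[
\Xi_1\equiv c_1s^\ell w^{\mu+1},\qquad\Xi_j\equiv0\quad(2\le j\le J)\pmod{s^{\ell+1}}.
\]
By Lemma \ref{obstruction}, modulo $s^{h+1}$ we have $o_1\equiv\Lambda(\Xi_1)+\frac12\Lambda_2c_1^2s^h$, and $o_j\equiv\Lambda(\Xi_j)$ for $j\ge2$. Only even $m$ contribute to $\Lambda(\Xi_j)$. The least even $m$ that occurs is $2$ for $C$ and for the polynomial $\Psi_{J+1}$, and is $h$ for every other $\Psi_i$. Hence only the two neighbors of $\Psi_j$ in the sequence $C,\Psi_1,\dots,\Psi_{J+1}$ contribute modulo $s^{h+1}$. The expansions in Lemma \ref{blocks} now give
\[
o_j\equiv(u_j-u_{j+1})\,s^h\pmod{s^{h+1}},
\]
where
\[
u_1=\Lambda_2\big(c_2+\tfrac12c_1^2\big),\qquad u_j=b\Lambda_hv_j^h\ \ (2\le j\le J),\qquad
u_{J+1}=\begin{cases}-\binom\mu2\Lambda_2v_{J+1}^2&d\text{ even},\\ \pm\Lambda_hv_{J+1}^h&d\text{ odd}.\end{cases}
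\]
Since $u_1\neq0$ and $p\nmid 2h$, the equations $u_1=u_2=\dots=u_{J+1}$ have a solution in $(k^*)^J$ with invertible Jacobian. By Hensel's lemma, the equations $s^{-h}o_j=0$ have a solution with all $v_j\in k[[s]]^*$. All the multiple zeros then persist. The simple zeros lift by Hensel's lemma.
\end{proof}

We record the geometry of $\Phi$. Put $r_j=|\rho_j|$. A point $y$ has \emph{level} $j\le J$ if $|y|=r_j$, and level $J+1$ if $|y|\le r_{J+1}$. The function $\Phi$ has $d$ finite poles: two of each level $j\le J$, and one of level $J+1$ if $d$ is odd. At each pole $x$, its principal part is a multiple of $(t-x)^{1-p}$.

As $|\Phi-C|_{0,1}<1$, there are $\mu+(p-1)d$ zeros of $\Phi$ in the open unit disc, counted with multiplicity. So the zeros in (b) are all of them. Distinct zeros or poles of the same level $j$ are at distance $r_j$ from each other.

Let $A$ and $Z$ be the monic separable polynomials whose roots are, respectively, these poles and these zeros. For $r_{J+1}\le r<1$, Lemma \ref{blocks} shows that if the disc $|t|\le r$ contains $d'$ roots of $A$, then it contains $(p-3)d'+2$ roots of $Z$. With $a_j=|A|_{0,r_j}$, it follows that
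\begin{equation}\label{norms}
\deg Z=(p-3)d+2,\qquad|Z|_{0,r_j}=a_j^{p-3}r_j^2,\qquad|\Phi|_{0,r_j}=r_j^\mu .
\end{equation}

\subsection{Covers at the Threshold}

\begin{proposition}\label{critical}
For $d\ge1$ and $e_*=p(p-2)d+\mu-1$, the pair $(d,e_*)$ is good.
\end{proposition}

\begin{proof}
Let $\eta=(\eta_1,\eta_2)$ be exact forms with poles of orders $pd$ and $e_*$. By Lemma \ref{properties}(b) we may assume that $\eta_1=dt/t^{pd}$. Write
\[
\pp\eta_2=\frac{c_0\,C\,dt}{t^{p((p-2)d+1)}},\qquad c_0\in k^*,\quad C=t^\mu(1+c_1t+c_2t^2+\cdots).
\]
The form $C\,dt$ is exact, which forces at most one of $c_1,c_2$ to vanish. Since being a limit is a closed condition, we may assume that $2c_2+c_1^2\ne0$. Take $\Phi,A,Z$ as above. For nonzero weights $\tau_x$ with sum $1$, indexed by the roots of $A$, put
\[
B=A\sum_x\frac{\tau_x}{t-x},\qquad\tilde\eta_1=\frac{dt}{A^p},\qquad\tilde\eta_2=\frac{c_0\,\Phi\,dt}{(ZB)^p}.
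\]
The polynomial $B$ is monic of degree $d-1$, and both forms are exact. We will approximate the principal parts of $\tilde\eta=(\tilde\eta_1,\tilde\eta_2)$ one at a time, using a common $\varpi$.

\emph{Step 1: the weights.} At a root $x$ of $A$, let $\gamma_x(t-x)^{1-p}$ be the principal part of $c_0\Phi/Z^p$. Since $B(x)=\tau_xA'(x)$,
\[
\pp_x\tilde\eta=\Big(\frac{\alpha_x\,dt}{(t-x)^p},\ \frac{\beta_x\,dt}{(t-x)^{p-1}}\Big),\qquad\alpha_x=A'(x)^{-p},\quad\beta_x=\gamma_x\alpha_x\tau_x^{-p}.
\]
We want $\varpi\in F^*$ such that, for all $x$,
\begin{equation}\label{residue}
\varpi\,\beta_x^{p-1}\alpha_x^{2-p}=\varpi\,\alpha_x\gamma_x^{p-1}\tau_x^{-p(p-1)}\in\F_p^*.
\end{equation}
Choose $p(p-1)$-th roots of the elements $\alpha_x\gamma_x^{p-1}$, multiply them by any $(p-1)^2$-th roots of unity, and divide them by their sum. If that sum is nonzero, this gives weights for which such a $\varpi$ exists.

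If $x$ has level $j$, then \eqref{norms} gives
\[
|\alpha_x|=(r_j/a_j)^p,\qquad|\gamma_x|=r_j^{\mu-p-1}a_j^{-p(p-3)}.
\]
So $|\alpha_x\gamma_x^{p-1}|$ depends only on the level of $x$, and increases strictly with it. Let $K=\lceil d/2\rceil$ be the highest level of a root of $A$.

If $d$ is odd, there is one root of level $K$, and it dominates the sum. If $d$ is even, there are two. Let $\bar\tau_+:\bar\tau_-$ be the reduction of the ratio of their weights, for which we have $(p-1)^2$ choices. Distinct choices give distinct roots in $\P^1(k)\smallsetminus\{\pm1\}$ of the equation $\bar\tau_+(w+1)+\bar\tau_-(w-1)=0$. As $(p-1)^2>2p-4$, we can make this root differ from $0$, from $\infty$, and from the $2p-6$ zeros of $U$ in $k^*$. In particular $\bar\tau_++\bar\tau_-\neq0$.

In both cases \eqref{residue} now holds, with $|\tau_x|=1$ at level $K$ and $|\tau_x|<1$ at lower levels.

\emph{Step 2: the poles.} Let $x$ have level $j<K$. On the disc $|t-x|<r_j$, the function $B/A-\tau_x/(t-x)$ differs from $1/x$ by less than $1/r_j$. So $B$ has exactly one root there, at distance $|\tau_x|r_j$ from $x$; call it the \emph{companion} of $x$. For odd $d$ these are all the roots of $B$. For even $d$ there is one more. By Step 1 it has level $K$ and is at distance at least $r_K$ from every root of $AZ$.

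Thus all finite poles of $\tilde\eta$ lie in the open unit disc, and $\tilde\eta$ reduces to $\pp\eta$. Taking negative parts of Laurent expansions on $|t|=1$ gives
\begin{equation}\label{close}
\Big\|\sum_y\pp_y\tilde\eta-\pp\eta\Big\|<1 .
\end{equation}
In the open unit disc, $\tilde\eta_2$ has no zeros and has $e_*$ poles, counted with multiplicity.

We attach a radius $r_y$ to each of these poles. If $y$ is a root $x$ of $A$ of level $j$, or its companion, let $r_y=|\tau_x|r_j$. For any other pole of level $j$, let $r_y=r_j$. Then $y$ is the only pole in $|t-y|<r_y$. Put $E_y=\|\tilde\eta_2\|_{y,r_y}$.

\emph{Step 3: we have $E_y>1$ and $|\varpi|E_y^2<1$ for all $y$.} For $j\le K$ we have $|B|_{0,r_j}=a_j/r_j$. By \eqref{norms},
\[
D_j:=\|\tilde\eta_1\|_{0,r_j}=r_ja_j^{-p},\qquad E_j:=\|\tilde\eta_2\|_{0,r_j}=r_j^{\mu+1-p}a_j^{-p(p-2)}.
\]
Both increase with $j\le K$, and $E_j\ge D_j^{p-2}>1$. For a root $x$ of $A$ of level $j$, put $D_x=\|\tilde\eta_1\|_{x,r_x}$. Then
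\[
D_x=|\alpha_x|r_x^{1-p}=D_j|\tau_x|^{1-p},\qquad E_x=|\beta_x|r_x^{2-p}=E_j|\tau_x|^{2-2p}\ge D_x^2 .
\]
By \eqref{residue}, $|\varpi|=D_x^{p-2}E_x^{1-p}$. Since $p\ge5$,
\[
|\varpi|E_x^2=D_x^{p-2}E_x^{3-p}\le D_x^{4-p}<1 .
\]
This proves the claim for $x$, and for its companion, which defines the same Gauss norm. Taking $x$ of level $K$ gives $|\varpi|E_K^2<1$, which covers all other poles of level at most $K$.

For even $d$ there remain the two poles of level $K+1$, of total order $2p-\mu$. By Proposition \ref{chain}(c), they have $E_y=E_Kr_1^{-(2p-\mu-1)}$, so $E_y^2=E_K^2r_1^{-3(p-1)}$. On the other hand,
\[
|\varpi|E_K^2=D_K^{p-2}E_K^{3-p}\le D_K^{(p-2)(4-p)}\le D_1^{-3}=r_1^{3(pd-1)}.
\]
As $d\ge2$, the claim follows for these poles too. In particular $|\varpi|<1$.

\emph{Step 4: the logarithmic forms.} Let $x$ be a root of $A$. Put $u=t-x$, $\delta=\alpha_x/\beta_x$ and $\epsilon=-\varpi\beta_x^{p-1}\alpha_x^{2-p}\in\F_p^*$. Define
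\[
\omega_x=\sum_{c\in\F_p}\frac{(\epsilon,\epsilon c)\,du}{u-c\delta}
=-\epsilon\,\frac{(\delta^{p-1},\ \delta^{p-2}u)\,du}{u^p-\delta^{p-1}u}
=\frac{\varpi\,\pp_x\tilde\eta}{1-(\delta/u)^{p-1}} .
\]
We have $(|\delta|/r_x)^{p-1}=|\varpi|D_x<1$. Hence
\[
\|\omega_x/\varpi-\pp_x\tilde\eta\|_{x,r_x}\le|\varpi|D_xE_x<1 .
\]
At any other pole $y$, the form $\tilde\eta_1$ is regular. Lemma \ref{cyclic} and Step 3 give a logarithmic pair $\omega_y$, with first entry $0$, such that $\|\omega_y/\varpi-\pp_y\tilde\eta\|_{y,r_y}<1$. Its number of poles is the order of the pole of $\tilde\eta_2$ at $y$.

Each error is a series in negative powers of $t-y$, times $dt$, so its norm does not increase when the radius grows from $r_y$ to $1$. With \eqref{close}, this shows that $\omega=\sum_y\omega_y$ satisfies $\|\omega/\varpi-\pp\eta\|<1$. At each of the $d$ roots of $A$ we used one pole more than the pole order of $\tilde\eta_2$. So $\omega$ has $e_*+d$ poles, and Lemma \ref{analytic} completes the proof.
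\end{proof}

\subsection{Main Theorem}\label{mainthm}
To reach larger conductors we split off poles of the second form. Exact forms $dt/Q$ play the same role in the deformation theory of Artin--Schreier covers \cite{Dang}. The next lemma holds for all $p$.

\begin{lemma}\label{split}
Let $A,Q\in\overline{\F}_p[t]$ be monic, with $A\mid Q$ and $dt/Q$ exact. If $(\operatorname{ord}_yA,\operatorname{ord}_yQ)$ is good for every root $y$ of $Q$, then $(\deg A,\deg Q)$ is good.
\end{lemma}

\begin{proof}
Put $d=\deg A$ and $e=\deg Q$, and let $\eta_1,\eta_2$ be exact with poles of orders $pd$ and $e$. Choose $t$ with $\eta_2=dt/t^e$. Apply Lemma \ref{properties}(c) to the exact forms
\[
\tilde\eta_1=\Big(\frac{t^d}{s^dA(t/s)}\Big)^p\pp\eta_1,\qquad\tilde\eta_2=\frac{dt}{s^eQ(t/s)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Write $m_1+1=pd$ and $e=m_2+1$. It suffices to show that $(d,e)$ is good. The case $m_2=M+(p-3)/2$ is $e=e_*=M+p-\mu$, which is Proposition \ref{critical}.

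If $m_2>M+p$, write $e=M+p(v+1)-\mu'$ with $v\ge1$ and $0\le\mu'\le p-2$. If $\mu'\ge\mu$, put
\[
P=(t-1)^{\mu'-\mu},\qquad Q=t^{e_*}(t-1)^{pv}/P.
\]
If $\mu'<\mu$, put $a=p-1+\mu'-\mu$ and
\[
P=(t-1)^a(t-c),\qquad Q=t^{e_*}(t-1)^{pv}(t-c)^p/P,
\]
where $c\in\F_p$ is chosen so that $P$ has no term in $t^{\mu-2}$. Such a $c$ exists and is nonzero: since $\mu-2\le a\le p-2$, the coefficients of $t^{\mu-3}$ and $t^{\mu-2}$ in $(t-1)^a$ are both nonzero.

In both cases $Q$ is a polynomial of degree $e$ with $\operatorname{ord}_0Q=e_*$. The polynomial $t^\mu P$ has degree less than $2p-1$ and no term in $t^{p-1}$. So $dt/Q$, which is $t^\mu P\,dt$ divided by a $p$-th power, is exact. Apply Lemma \ref{split} with $A=t^d$. The pair at the root $0$ is $(d,e_*)$, and the pairs at the other roots have first entry $0$, so all are good.
\end{proof}

\begin{example}
Let $p=5$. Every $(\Z/5)^2$-extension of type $(5,17)$ lifts, as does every extension of type $(5,e)$ with $e\ge22$. For $e\le15$ the general one does not. The theorem leaves open $e=18,19,20$.
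\end{example}

The construction above needs $p\ge5$. For $p=3$, splitting alone gives a weaker bound.

\begin{proposition}\label{three}
Let $p=3$. If $3\mid m_1+1$ and $m_2\ge\frac53(m_1+1)+3$, then every $(\Z/3)^2$-extension of type $(m_1+1,m_2+1)$ lifts.
\end{proposition}

\begin{proof}
We first show that $(1,5)$ is good. Given exact forms with poles of orders $3$ and $5$, choose $t$ with $\eta_1=dt/t^3$. Since $\eta_2$ has no term in $t^{-4}$, a substitution $t\mapsto t+O(t^3)$ makes it a monomial, and this does not change $\pp\eta_1$. After rescaling $t$ and the pair, the principal parts are $(dt/t^3,dt/t^5)$. By Lemma \ref{properties}(b), it is therefore enough to exhibit one $6$-limit with these pole orders. With $P=t^3-st^2+s$, the pair
\[
\omega=\sum_{c\in\F_3}\frac{(1,c)\,dt}{t-cs}+\Big(0,\frac{dP}P\Big)
\]
has $6$ poles, and $-\omega/s^2$ reduces to $(dt/t^3,(1-t^2)\,dt/t^5)$.

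Now let $m_1+1=3d$ and $e=m_2+1\ge5d+4$. Choose $j\in\{d,d+1,d+2\}$ with $j\equiv-e\bmod3$; then $j\not\equiv2\bmod 3$. Let $L=t^j-t$ if $3\mid j$, and $L=t^j-1$ otherwise. Then $L$ is separable and $L\,dt$ is exact. Apply Lemma \ref{split} to a monic divisor $A$ of $L$ of degree $d$ and to $Q=A^3L^2(t-c)^{e-3d-2j}$, where $L(c)\neq0$.
\end{proof}

\end{document}
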